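# Finite Differences for the Inverse Stefan Problem: Convergence for Measurable Coefficients and the Sharp Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Abdulla's finite difference approximation of the inverse Stefan problem, in which the free boundary and the boundary heat flux are the controls. Its convergence is known, without a rate, for a differentiable diffusion coefficient and under the mesh condition $h=O(\sqrt\tau)$. We prove convergence with respect to functional and control for bounded measurable coefficients and $L_2$ initial data, with no relation between $h$ and $\tau$. The states converge strongly up to the free boundary. Under the original assumptions on the data we prove an error bound $O(h+\sqrt\tau)$ for the states and the optimal values. For the optimal values this order cannot be improved, however $h$ is tied to $\tau$, and for measurable coefficients there is no rate at all.

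## 1 Description of Main Results

### 1.1 Introduction and Motivation

In $\Omega=\{0<x<s(t),\ 0<t\le T\}$ consider the problem

$$(au_x)_x+bu_x+cu-u_t=f,\qquad u(x,0)=\phi(x),\quad 0\le x\le s(0)=s_0, \tag{1.1}$$

$$au_x\big|_{x=0}=g(t),\qquad \big(au_x+\gamma s'(t)-\chi\big)\big|_{x=s(t)}=0. \tag{1.2}$$

The inverse Stefan problem is to recover $u$, $s$ and $g$ from the measurements $u(0,t)=\nu(t)$ and $u(s(t),t)=\mu(t)$. It is ill posed; see [10] for its history. Abdulla [1] treated the pair $(s,g)$ as a control and minimized the misfit of both measurements, so that each evaluation of the cost requires only a linear problem in a known domain.

In [2] he discretized this problem by finite differences and proved convergence with respect to functional and control. The proof uses a second energy estimate, which requires derivatives of $a$ and $\phi$ and the condition $h=O(\sqrt\tau)$. It is remarked in [2] that weak convergence of the states holds for rough data, but that does not give convergence of the cost. Later work added $f,b,c$ to the controls [4] and treated state constraints [3]. Both papers keep these restrictions and obtain convergence without a rate.

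For related linear problems, error estimates under minimal regularity are known in fixed domains [9], and schemes that extend the solution across a moving boundary are analyzed for smooth solutions in [12].

The purpose of this paper is to remove the restrictions in [2] and to find the exact order of convergence. We do not use a second energy estimate. The discrete state is compared directly with an arbitrary function in $W_2^{2,1}$. The main difficulty is that the grid has step $h$ on one part of the interval and steps $O(\tau)$ on the rest, while $u_t$ is only in $L_2$. Lemma 2.5 provides an interpolation operator adapted to this situation.

The passage to rough data follows the Lax principle of stability plus density. The use of uniform boundedness to prove sharpness for difference schemes is due to Dickmeis and Nessel [8]. Our example of slow convergence is modelled on the elliptic ones of Babuška and Osborn [5].

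### 1.2 Notation

Let $D=(0,l)\times(0,T)$. The spaces $W_2^j$, $W_2^{1,0}$, $W_2^{1,1}$, $W_2^{2,1}$ and $V_2$ are those of [11]. We write $\|\cdot\|_{j,r}$ for the norm of $W_2^j(0,r)$, with $W_2^0=L_2$, and $\|\cdot\|_j=\|\cdot\|_{j,l}$. The norm of $L_2(0,T)$ is $\|\cdot\|_T$. Constants $C$ depend on the fixed parameters and on the norms of the data, but never on $n$, the grid or the control.

### 1.3 Optimal Control Problem

Fix $0<\delta\le s_0\le l$ and $R,\beta_0,\beta_1>0$. The control set is

$$V_R=\{v=(s,g):\ \delta\le s\le l,\ s(0)=s_0,\ s'(0)=0,\ \|s\|_{W_2^2(0,T)}\le R,\ \|g\|_{W_2^1(0,T)}\le R\}.$$

We always assume that

$$V_{R'}\neq\emptyset\quad\text{for some } R'<R. \tag{1.3}$$

This is implicit in [2], where the sets $V_{R-\epsilon}$ are used.

Put $p(t)=\gamma(s(t),t)s'(t)-\chi(s(t),t)$. The state $u=u(\cdot\,;v)\in V_2(\Omega)$ is defined by the identity

$$\iint_\Omega[au_x\Phi_x-(bu_x+cu-f)\Phi-u\Phi_t]-\int_0^{s_0}\phi\,\Phi(x,0)\,dx+\int_0^T\Big[g\Phi|_{x=0}+(p-us')\Phi|_{x=s(t)}\Big]dt=0 \tag{1.4}$$

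for all $\Phi\in W_2^{1,1}(\Omega)$ vanishing at $t=T$.

Let $H=L_2(0,T)^2$ with $\|(z_0,z_1)\|_H^2=\beta_0\|z_0\|_T^2+\beta_1\|z_1\|_T^2$. Set $\mathcal Bu=(u|_{x=0},u|_{x=s(t)})$ and $\mathbf z=(\nu,\mu)$. Problem $I$ is to minimize

$$\mathcal J(v)=\|\mathcal Bu-\mathbf z\|_H^2$$

on $V_R$. Its infimum is $\mathcal J_*$ and its set of minimizers is $V_*$.

### 1.4 Discrete Optimal Control Problem

We recall the scheme of [2]. Let $\tau=T/n$, $t_k=k\tau$ and $I_k=(t_{k-1},t_k]$. Put $s_{-1}=s_0$, $s_{\bar t,k}=(s_k-s_{k-1})/\tau$ and $s_{\bar tt,k}=(s_{\bar t,k+1}-s_{\bar t,k})/\tau$.

The set $V_R^n$ consists of the vectors $[v]_n=(s_k,g_k)_{k=0}^n$, with the prescribed $s_0$, such that $\delta\le s_k\le l$ and

$$\tau\sum_{k=0}^{n-1}\big(s_k^2+s_{\bar t,k+1}^2+s_{\bar tt,k}^2\big)\le R^2,\qquad \tau\sum_{k=0}^{n-1}\big(g_k^2+g_{\bar t,k+1}^2\big)\le R^2 .$$

Let $\mathcal Q_nv=(s(t_k),g(t_k))_{k=0}^n$ and $\mathcal P_n[v]_n=(s^n,g^n)$. Here $g^n$ is the piecewise linear interpolant of $(g_k)$, and

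$$s^n(t)=s_{k-1}+\big(t-t_{k-1}-\tfrac\tau2\big)s_{\bar t,k-1}+\tfrac12(t-t_{k-1})^2s_{\bar tt,k-1},\qquad t\in I_k .$$

Let $p^n$ be the function $p$ formed with $s^n$.

Fix any sequence of integers $m=m(n)\to\infty$, and set

$$h=l/m,\qquad \varepsilon=h+\sqrt\tau,\qquad \sigma=\min_k s_k,\qquad \bar\sigma=\max_k s_k .$$

On $[0,\sigma]$ the nodes are $x_i=ih_0$, $0\le i\le m$, where $h_0=\sigma/m\in[\delta h/l,h]$. On $[\sigma,\bar\sigma]$ the nodes form a finite set containing every $s_k$, chosen by any fixed rule depending on $(s_k)$.

For a grid function $Y$, let $\hat Y$ be its piecewise linear interpolant, and let $\tilde Y=Y_i$ on $[x_i,x_{i+1})$. Define

$$B_k(Y,\eta)=\frac1\tau\int_{I_k}\int_0^{s_k}\big[a\hat Y_x\hat\eta_x-b\hat Y_x\tilde\eta-c\tilde Y\tilde\eta\big]\,dx\,dt .$$

**Definition 1.1.** The discrete state $U=(U^k)_{k=0}^n$ is determined as follows. For $k\ge1$ and every grid function $\eta$ on $[0,s_k]$,

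$$\int_0^{s_k}(\tilde U^k-\tilde U^{k-1})\tilde\eta\,dx+\tau B_k(U^k,\eta)+\int_{I_k}\Big[\int_0^{s_k}f\tilde\eta\,dx+p^n\hat\eta(s_k)+g^n\hat\eta(0)\Big]dt=0. \tag{1.5}$$

The function $\hat U^k$ is continued evenly across $x=s_k$, and this continuation gives the values at the nodes beyond $s_k$.

If $\phi\in W_2^1(0,s_0)$, then $U_i^0=\phi(x_i)$ on $[0,s_0]$, continued in the same way. Otherwise $\tilde U^0$ consists of the cell averages of $\phi$, where $\phi=0$ for $x>s_0$.

Identity (1.5) is the summation identity of [2], with the Steklov averages written as integrals. For $t\in I_k$ put $u^\tau(x,t)=\hat U^k(x)$ and $\mathcal B_nU(t)=(\hat U^k(0),\hat U^k(s_k))$. Let $\mathbf z^\tau$ be the average of $\mathbf z$ on each $I_k$. Problem $I_n$ is to minimize

$$\mathcal I_n([v]_n)=\|\mathcal B_nU-\mathbf z^\tau\|_H^2$$

on $V_R^n$. Its infimum is $\mathcal I_{n*}$.

The number $\omega_n=\|\mathbf z-\mathbf z^\tau\|_H$ tends to zero and does not depend on the control. By orthogonality,

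$$\mathcal I_n([v]_n)+\omega_n^2=\|\mathcal B_nU-\mathbf z\|_H^2. \tag{1.6}$$

For a function $w$ on the domain $\Omega$ of a control, we measure the error by

$$\mathcal E(U,w)=\|u^\tau-w\|_{W_2^{1,0}(\Omega)}+\|\mathcal B_nU-\mathcal Bw\|_H .$$

### 1.5 Formulation of the Main Results

The basic assumptions are

$$a,b,c\in L_\infty(D),\quad a\ge a_0>0,\quad f\in L_2(D),\quad \phi\in L_2(0,s_0),\quad \gamma,\chi\in W_2^{1,0}(D),\quad \mu,\nu\in L_2(0,T). \tag{A}$$

The convergence theorem of [2] assumes $h=O(\sqrt\tau)$ and, in addition to (A),

$$a_x\in L_\infty(D),\quad \int_0^T\operatorname*{ess\,sup}_x|a_t|\,dt<\infty,\quad \phi\in W_2^1(0,s_0),\quad \gamma,\chi\in W_2^{1,1}(D). \tag{B}$$

None of the following theorems assumes a relation between $h$ and $\tau$.

**Theorem 1.1.** *Assume (A). Then $V_*\ne\emptyset$ and $\mathcal I_{n*}\to\mathcal J_*$.*

*Let $[v]_n\in V_R^n$ satisfy $\mathcal I_n([v]_n)\le\mathcal I_{n*}+\theta_n$, where $\theta_n\to0$. Then every subsequence has a further subsequence along which $\mathcal P_n[v]_n$ converges to some $v_*\in V_*$, weakly in $W_2^2\times W_2^1$ and strongly in $C^1\times C$. Along it, $\mathcal E(U,u(\cdot\,;v_*))\to0$.*

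If $V_*$ is a single point, the whole sequence converges. In general subsequences are needed, here and in [2]: for zero data every control $(s,0)$ is optimal.

**Theorem 1.2.** *Assume (A) and (B). For all large $n$,*

$$\mathcal E\big(U,u(\cdot\,;\mathcal P_n[v]_n)\big)\le C(h+\sqrt\tau)\qquad\text{for every }[v]_n\in V_R^n, \tag{1.7}$$

$$\Big|\sqrt{\mathcal I_{n*}+\omega_n^2}-\sqrt{\mathcal J_*}\Big|\le C(h+\sqrt\tau). \tag{1.8}$$

*If $\mathcal I_n([v]_n)\le\mathcal I_{n*}+\theta_n$, then*

$$|\mathcal J(\mathcal P_n[v]_n)-\mathcal J_*|\le C(h+\sqrt\tau)+\theta_n. \tag{1.9}$$

In particular $|\mathcal I_{n*}+\omega_n^2-\mathcal J_*|\le C(h+\sqrt\tau)$. If $\mathcal J_*=0$, then $\mathcal I_{n*}\le C(h^2+\tau)$.

The next theorem shows that the order in (1.8) is exact. Its hypothesis on $R$ can be met, because $s=s_0-\kappa t^2$ has $W_2^2$ norm below $s_0\sqrt T$ for small $\kappa>0$.

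**Theorem 1.3.** *Let $\delta<s_0$, and let $R<s_0\sqrt T$ satisfy (1.3). Take $a=1$, $b=c=\gamma=\chi=\phi=0$, and $\mu=\nu=M$ with $M$ a sufficiently large constant, so that $\omega_n=0$. For any $m(n)\to\infty$ and any positive $\rho_n\to0$,*

$$\limsup_{n\to\infty}\frac{|\mathcal I_{n*}-\mathcal J_*|}{\rho_n(h+\sqrt\tau)}=\infty$$

*for all $f$ in a residual subset of the open unit ball of $L_2(D)$.*

Finally, no rate can be added to Theorem 1.1. This fails already when the constraints fix the boundary, that is, when $\delta=s_0=l$.

**Theorem 1.4.** *For any $m(n)\to\infty$ and any positive $\rho_n\to0$ there are data, satisfying (A) and all of (B) except $a_x\in L_\infty$, such that $\mathcal J_*=\omega_n=0$ and $\mathcal I_{n*}\ge\rho_n$ for infinitely many $n$.*

## 2 Preliminary Results

Throughout, (A) holds and $n$ is large. Put $L=(R+1)\sqrt T$, so that $|s'|\le L$ on $V_{R+1}$. For two controls define

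$$d(v,\tilde v)=\|s-\tilde s\|_{C}^{1/2}+\|s'-\tilde s'\|_{C}+\|g-\tilde g\|_T .$$

The first lemma is a quantitative form of the lemma on $\mathcal P_n$ and $\mathcal Q_n$ in [1, 2].

**Lemma 2.1.**

(a) *If $[v]_n\in V_R^n$, then $|s_k-s_{k-1}|\le L\tau$, and $|s^n-s_k|\le2L\tau$ on $I_k$. Every cell in $[\sigma,\bar\sigma]$ has length at most $L\tau$. Moreover $\mathcal P_n[v]_n\in V_{R+C\tau}$.*

(b) *For each $v\in V_R$ there is $[v]_n\in V_R^n$ with $d(\mathcal P_n[v]_n,v)\le C\sqrt\tau$. For each $[v]_n\in V_R^n$ there is $v\in V_R$ with the same property.*

(c) *On $V_{R+1}$ we have $\|p\|_T\le C$ and $\|p-\tilde p\|_T\le Cd(v,\tilde v)$.*

*Proof.* (a) Since $s_{\bar t,k}=\tau\sum_{j<k}s_{\bar tt,j}$, we have $|s_{\bar t,k}|\le L$. A cell in $[\sigma,\bar\sigma]$ has no $s_k$ in its interior, so it lies between two consecutive terms of the sequence $(s_k)$.

On $I_k$, $s^n$ is a convex combination of $s_{k-2},s_{k-1},s_k$. Its derivative interpolates $s_{\bar t,k-1}$ and $s_{\bar t,k}$ linearly, and its second derivative is $s_{\bar tt,k-1}$. Thus the derivative terms in $\|s^n\|_{W_2^2}^2$ are at most their discrete counterparts, and the remaining term differs from its counterpart by $O(\tau)$. The same holds for $g^n$.

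(b) For $\mathcal Q_nv$ we have $s_{\bar tt,k}=\tau^{-1}\int_0^T\Lambda_ks''\,dt$, where $\Lambda_k$ is the hat function at $t_k$. For $k=0$ this uses $s'(0)=0$. Since $\int\Lambda_k\le\tau$ and $\sum\Lambda_k\le1$, Jensen's inequality gives $\tau\sum s_{\bar tt,k}^2\le\|s''\|_T^2$. The first differences are treated in the same way, and the undifferenced sums are Riemann sums with error $O(\tau)$. So $\mathcal Q_n$ increases the squared norms by at most $C\tau$.

Also $d(\mathcal P_n\mathcal Q_nv,v)\le C\sqrt\tau$, because $s$ is Lipschitz and $s',g$ are Hölder continuous with exponent $1/2$.

Take $v^\circ\in V_{R'}$ and a large constant $K$. The required controls are

$$\mathcal Q_n\big((1-K\tau)v+K\tau v^\circ\big)\in V_R^n\qquad\text{and}\qquad(1-K\tau)\mathcal P_n[v]_n+K\tau v^\circ\in V_R .$$

(c) Apply the inequalities $|\psi(x)|\le C\|\psi\|_1$ and $|\psi(x)-\psi(x')|\le|x-x'|^{1/2}\|\psi\|_1$ to $\gamma(\cdot,t)$ and $\chi(\cdot,t)$. ∎

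**Lemma 2.2.** *For a grid function $Y$ on $[0,s_k]$,*

$$\|\hat Y-\tilde Y\|_{0,s_k}\le C\varepsilon\|\hat Y_x\|_{0,s_k},\qquad B_k(Y,Y)\ge\tfrac{a_0}2\|\hat Y_x\|_{0,s_k}^2-C\|\tilde Y\|_{0,s_k}^2. \tag{2.1}$$

*For each $\kappa>0$ and $n\ge n(\kappa)$,*

$$\max|\hat Y|^2\le\kappa\|\hat Y_x\|_{0,s_k}^2+C_\kappa\|\tilde Y\|_{0,s_k}^2. \tag{2.2}$$

*The discrete state exists and is unique.*

*Proof.* All cells have length at most $C\varepsilon$. This gives the first inequality in (2.1), and the second is Cauchy's inequality.

We have $\max|\hat Y|^2\le\frac\kappa2\|\hat Y_x\|^2+C_\kappa\|\hat Y\|^2$. With (2.1) and $\varepsilon\to0$ this gives (2.2).

A solution of the homogeneous system (1.5) satisfies $\|\tilde Y\|^2+\tau B_k(Y,Y)=0$. By (2.1) it vanishes when $\tau$ is small. ∎

We turn to the continuous problem. For a function $w(x,t)$ write $\bar w(\xi,t)=w(\xi s(t),t)$. Let

$$\mathcal W=L_2(0,T;W_2^1(0,1))\cap W_2^1(0,T;W_2^1(0,1)').$$

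This space embeds in $C([0,T];L_2(0,1))$, and $C^\infty([0,1]\times[0,T])$ is dense in it [7, Ch. XVIII], [13, Ch. 1].

**Lemma 2.3.** *Let $s$ be the boundary of a control in $V_{R+1}$, and let $p,g\in L_2(0,T)$ be arbitrary. Then (1.4) has a unique solution, and $\bar u\in\mathcal W$. If $f=f_0+F_x$ with $F\in W_2^{1,0}(D)$ and $F(0,t)=0$, then*

$$\|\bar u\|_{\mathcal W}+\|\mathcal Bu\|_H\le C\big(\|\phi\|_{0,s_0}+\|f_0\|_{L_2(D)}+\|F\|_{L_2(D)}+\|p+F(s(\cdot),\cdot)\|_T+\|g\|_T\big). \tag{2.3}$$

*Proof.* Substituting $x=\xi s(t)$ and $\psi=s\bar\Phi$ turns (1.4) into $\bar u(\cdot,0)=\bar\phi$ together with

$$\langle\bar u_t,\psi\rangle+\int_0^1\Big[\frac{\bar a}{s^2}\bar u_\xi\psi_\xi-\frac{\bar b+\xi s'}{s}\bar u_\xi\psi-\bar c\bar u\psi+\bar f\psi\Big]d\xi+\frac{p\psi(1)+g\psi(0)}s=0 \tag{2.4}$$

for $\psi\in W_2^1(0,1)$. The bilinear form is measurable in $t$, uniformly bounded, and satisfies Gårding's inequality uniformly. Lions' theorem [7, Ch. XVIII] therefore gives a unique solution in $\mathcal W$. Its norm is bounded by the $L_2$ norm of the initial value plus the $L_2(0,T;(W_2^1)')$ norm of the source functional. Integrating the term $F_x$ by parts gives (2.3). ∎

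The next lemma is essentially contained in [1, 2]. We include a proof because uniformity in the control is needed.

**Lemma 2.4.** *Assume (B). For every $v\in V_{R+1}$ the state has an extension to $D$ with $\|u\|_{W_2^{2,1}(D)}\le C$.*

*Proof.* The functions $g$, $\gamma(s(t),t)$ and $\chi(s(t),t)$ are bounded in $W_2^{1/2}(0,T)\subset L_6(0,T)$. For the last two, this is the trace theorem applied to $\bar\gamma,\bar\chi\in W_2^{1,1}$. By (B), the functions $s/a(0,t)$, $s/a(s(t),t)$ and $ss'/a(s(t),t)$ are uniformly bounded and have uniformly bounded variation.

Let $q$ be a function of the first kind and $\theta$ one of the second kind. Their increments $\delta_r$ of step $r$ satisfy

$$\|\delta_r(q\theta)\|_{L_2}\le\|\theta\|_{L_\infty}\|\delta_rq\|_{L_2}+\|q\|_{L_6}\|\delta_r\theta\|_{L_3}\le Cr^{1/3}.$$

Hence the Neumann data $q_0=sg/a(0,t)$ and $q_1=-sp/a(s(t),t)$ of $\bar u$ are bounded in $W_2^{1/4}(0,T)$.

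We use the following trace theorem [13, Ch. 4]. Given $\bar\phi\in W_2^1(0,1)$ and $q_0,q_1\in W_2^{1/4}(0,T)$, there is $w\in W_2^{2,1}((0,1)\times(0,T))$ with $w(\cdot,0)=\bar\phi$ and $w_\xi(j,\cdot)=q_j$ for $j=0,1$. Its norm is bounded by the norms of these data.

Since $a_x$ is bounded, the problem for $z=\bar u-w$ has the form

$$z_t=\bar as^{-2}z_{\xi\xi}+b_1z_\xi+\bar cz+f_1,$$

with zero initial and Neumann data and $\|b_1\|_{L_\infty}+\|f_1\|_{L_2}\le C$. Apply Galerkin's method in the basis $\cos j\pi\xi$, with the multiplier $z-z_{\xi\xi}$. It yields a solution with $\|z\|_{W_2^{2,1}}\le C$. By uniqueness, $z+w=\bar u$.

Finally, extend $\bar u$ boundedly to $0<\xi<l/\delta$ and return to the variable $x$. ∎

We now construct the interpolation operator. Cell averages reproduce the mass term of the scheme exactly. However, on the uniform part of the grid they approximate $\psi(x_i+h_0/2)$, so they do not match the nodal values on the fine part. We correct this with a Hestenes-type reflection of total mass zero.

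Fix a smooth $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[\frac34,\infty)$. For $\psi\in L_2(0,l)$ let $A_i$ be its average over $(x_i,x_{i+1})$, $0\le i<m$. Put

$$G_i=\zeta(i/m)(A_{2i-m}-A_i)\quad(m/2\le i<m),\qquad G_i=0\quad(i<m/2\text{ or }i=m),$$

$$Z_i=A_i-\tfrac12(G_{i+1}-G_i),\qquad 0\le i<m .$$

Let $\mathcal M\psi=Z_i$ on $(x_i,x_{i+1})$ for $i<m$, and $\mathcal M\psi=\psi$ on $(\sigma,l)$. For $\psi\in W_2^1(0,l)$ define the grid function $\Pi\psi$ by $(\Pi\psi)_i=Z_i$ for $i<m$ and $(\Pi\psi)_i=\psi(x_i)$ for $i\ge m$.

**Lemma 2.5.** *For every grid function $\eta$, and whenever the right-hand sides are finite,*

$$\|\mathcal M\psi\|_0\le C\|\psi\|_0,\qquad \Big|\int_0^\sigma(\mathcal M\psi-\psi)\tilde\eta\,dx\Big|\le Ch\|\psi\|_0\|\hat\eta_x\|_{0,\sigma}, \tag{2.5}$$

$$\|\mathcal M\psi-\psi\|_0\le Ch\|\psi\|_1,\qquad \|\widetilde{\Pi\psi}-\mathcal M\psi\|_{0,\bar\sigma}\le C\tau\|\psi\|_1, \tag{2.6}$$

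$$\|\widehat{\Pi\psi}-\psi\|_{1,\bar\sigma}\le C\varepsilon\|\psi\|_2. \tag{2.7}$$

*Proof.* We have $h_0\sum G_i^2\le C\|\psi\|_0^2$, which gives the first bound in (2.5). Since $G_0=G_m=0$,

$$\int_0^\sigma(\mathcal M\psi-\psi)\tilde\eta\,dx=\frac{h_0}2\sum_{i=1}^{m-1}G_i(\eta_i-\eta_{i-1}),$$

which gives the second.

Extend $\psi$ boundedly to the line and put

$$\Psi(x)=\frac1{h_0}\int_x^{x+h_0}\psi,\qquad G(x)=\zeta(x/\sigma)\big(\Psi(2x-\sigma)-\Psi(x)\big).$$

Then $G_i=G(x_i)$ for all $0\le i\le m$, and $\|G\|_{j,\sigma}\le C\|\psi\|_j$ for $j=1,2$. Hence $h_0\sum(G_{i+1}-G_i)^2\le Ch^2\|\psi\|_1^2$. With the Poincaré inequality on each cell, this proves the first bound in (2.6). The two functions in the second bound agree on $(0,\sigma)$, and the other cells have length at most $L\tau$.

For (2.7), let $q_i=(\Pi\psi)_i-\psi(x_i)$, so that $q_i=0$ for $i\ge m$. For $i\le m-2$,

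$$q_{i+1}-q_i=\big[A_{i+1}-A_i-\psi(x_{i+1})+\psi(x_i)\big]-\tfrac12\big[G_{i+2}-2G_{i+1}+G_i\big].$$

Since $G_{m-1}=A_{m-2}-A_{m-1}$, we also have

$$q_m-q_{m-1}=\big[\psi(x_{m-1})-\tfrac12(A_{m-2}+A_{m-1})\big].$$

Each bracket involves two adjacent cells and vanishes when $\psi$, respectively $G$, is affine there. It is therefore at most $Ch_0^{3/2}$ times the $L_2$ norm of $\psi''$, respectively $G''$, on those cells.

Summing gives $\|\hat q_x\|_{0,\sigma}\le Ch\|\psi\|_2$. Since $q_m=0$, the same bound holds for $\|\hat q\|_{1,\bar\sigma}$. The usual estimate for nodal interpolation now gives (2.7). ∎

## 3 Proofs of the Main Results

### 3.1 Energy Estimate and its Consequences

The following estimate allows the function in the time difference to differ from the grid function in the elliptic term.

**Lemma 3.1.** *Let $[v]_n\in V_R^n$. Let $e^k$ be a grid function on $[0,s_k]$ for $1\le k\le n$, and let $E^0,\dots,E^n$ be square integrable functions. Suppose that for $1\le k\le n$ and all $\eta$,*

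$$\Big|\int_0^{s_k}(E^k-E^{k-1})\tilde\eta\,dx+\tau B_k(e^k,\eta)\Big|\le\tau\lambda_k\|\hat\eta\|_{1,s_k},\qquad \|E^k-\tilde e^k\|_{0,s_k}\le r_k. \tag{3.1}$$

*Suppose also that, whenever $1\le k<n$ and $s_{k+1}>s_k$,*

$$\|E^k\|_{L_2(s_k,s_{k+1})}\le\sqrt{L\tau}\,\max_{[0,s_k]}|\hat e^k|+r_k. \tag{3.2}$$

*Then*

$$\tau\sum_{k=1}^n\|\hat e^k\|_{1,s_k}^2\le C\Big(\|E^0\|_{0,s_1}^2+\sum_{k=1}^n(r_k^2+\tau\lambda_k^2)\Big). \tag{3.3}$$

*Proof.* Put $y_k=\|E^k\|_{0,s_k}^2$ and $z_k=\|\hat e^k_x\|_{0,s_k}^2$ for $k\ge1$. Put $y_0=\|E^0\|_{0,s_1}^2$ and $z_0=r_0=0$. Then $\|\tilde e^k\|_{0,s_k}^2\le2y_k+2r_k^2$.

In $L_2(0,s_k)$,

$$\begin{aligned}2(E^k-E^{k-1},\tilde e^k)&=y_k-\|E^{k-1}\|^2+\|E^k-E^{k-1}\|^2+2(E^k-E^{k-1},\tilde e^k-E^k)\\&\ge y_k-\|E^{k-1}\|^2-r_k^2 .\end{aligned}$$

By (3.2), and by (2.2) with $\kappa=a_0/(8L)$,

$$\|E^{k-1}\|_{0,s_k}^2\le(1+C\tau)y_{k-1}+\tfrac{a_0}4\tau z_{k-1}+Cr_{k-1}^2 .$$

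Take $\eta=e^k$ in (3.1), and use (2.1) and Cauchy's inequality. This gives

$$(1-C\tau)y_k+\tfrac{a_0}2\tau z_k\le(1+C\tau)y_{k-1}+\tfrac{a_0}4\tau z_{k-1}+C(r_k^2+r_{k-1}^2+\tau\lambda_k^2).$$

Summation and the discrete Gronwall lemma bound $\max y_k+\tau\sum z_k$ by the right side of (3.3). The lemma follows from (2.1). ∎

Taking $e^k=U^k$, $E^k=\tilde U^k$ and $r_k=0$ shows that the scheme is stable. In particular, $\mathcal B_nU$ is Lipschitz in $f\in L_2(D)$, uniformly in the control.

In the next proposition and its corollary, $p,g$ in (1.4) and $p^n,g^n$ in (1.5) may be arbitrary elements of $L_2(0,T)$. Let $s$ be the boundary of a control in $V_{R+1}$. For $w\in W_2^{2,1}(D)$ define the residual

$$\mathcal R(t,\Phi)=\int_0^{s(t)}\big[aw_x\Phi_x+(w_t-bw_x-cw+f)\Phi\big]dx+p\,\Phi(s(t))+g\,\Phi(0).$$

Let $\varrho(t)$ be its norm as a functional on $W_2^1(0,s(t))$. Put $\Delta=\max_k\sup_{t\in I_k}|s(t)-s_k|$.

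**Proposition 3.2.** *If $\Delta\le\delta$, then*

$$\begin{aligned}\mathcal E(U,w)\le C\Big\{&\|\tilde U^0-\phi\|_{0,s_1}+\|w(\cdot,0)-\phi\|_{0,s_0}+\|\varrho\|_T+\|p^n-p\|_T+\|g^n-g\|_T\\&+(\varepsilon+\sqrt\Delta)\big(\|w\|_{W_2^{2,1}(D)}+\|f\|_{L_2(D)}+\|p\|_T\big)\Big\}.\end{aligned} \tag{3.4}$$

*Here $\phi=0$ for $x>s_0$, and $C$ depends on the data only through $a_0$ and the $L_\infty$ norms of $a,b,c$.*

*Proof.* Let $N_k$ be the norm of $w$ in $W_2^{2,1}((0,l)\times I_k)$. Set

$$w^k=\frac1\tau\int_{I_k}w\,dt,\qquad W^k=\Pi w^k,\qquad e^k=U^k-W^k,\qquad E^k=\tilde U^k-\mathcal Mw(\cdot,t_k).$$

We verify the hypotheses of Lemma 3.1. First note that

$$\sqrt\tau\,\|w^k\|_2\le N_k,\qquad \|w^k-w(\cdot,t)\|_0\le\sqrt\tau N_k\quad(t\in I_k).$$

These bounds, the inequality $\|\psi\|_1^2\le C\|\psi\|_0\|\psi\|_2$, and (2.7) give

$$\int_{I_k}\|\hat W^k-w(\cdot,t)\|_{1,s_k}^2\,dt\le C\varepsilon^2N_k^2. \tag{3.5}$$

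*Step 1: the numbers $r_k$.* On $(0,s_k)$,

$$E^k-\tilde e^k=(\widetilde{\Pi w^k}-\mathcal Mw^k)+\mathcal M\big(w^k-w(\cdot,t_k)\big).$$

By (2.5) and (2.6), its norm is at most $C\sqrt\tau N_k$.

If $s_k<x<s_{k+1}$, then $\mathcal Mw=w$ at $x$. Also $\tilde U^k(x)=\hat U^k(x')$ for a point $x'\le s_k$ with $x-x'\le2L\tau$. Hence

$$E^k(x)=\hat e^k(x')+(\hat W^k-w^k)(x')+\big(w^k(x')-w^k(x)\big)+\big(w^k(x)-w(x,t_k)\big).$$

The two middle terms are at most $C\varepsilon\|w^k\|_2$ in absolute value, and the interval has length at most $L\tau$. So (3.2) and the second inequality in (3.1) hold with $r_k=C\varepsilon N_k$.

*Step 2: the initial value.* Use (2.6), the bound $\|w(\cdot,0)\|_1\le C\|w\|_{W_2^{2,1}(D)}$, and $|s_1-s_0|\le L\tau$. They give

$$\|E^0\|_{0,s_1}\le\|\tilde U^0-\phi\|_{0,s_1}+\|w(\cdot,0)-\phi\|_{0,s_0}+C\varepsilon\|w\|_{W_2^{2,1}(D)} .$$

*Step 3: the numbers $\lambda_k$.* By (1.5), the first expression in (3.1) equals $-\int_{I_k}\mathcal R_k(t,\eta)\,dt$, where

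$$\mathcal R_k(t,\eta)=\int_0^{s_k}\big[a\hat W^k_x\hat\eta_x+(\mathcal Mw_t-b\hat W_x^k-c\tilde W^k+f)\tilde\eta\big]dx+p^n\hat\eta(s_k)+g^n\hat\eta(0).$$

Let $\Phi$ be $\hat\eta$ continued as a constant beyond $s_k$, and write $\varphi=w_t-bw_x-cw+f$. Then

$$\begin{aligned}\mathcal R_k(t,\eta)-\mathcal R(t,\Phi)={}&\int_0^\sigma(\mathcal Mw_t-w_t)\tilde\eta\,dx+\int_0^{s_k}\varphi\,(\tilde\eta-\hat\eta)\,dx\\&+\int_0^{s_k}\big[(\hat W^k-w)_x(a\hat\eta_x-b\tilde\eta)-c(\tilde W^k-w)\tilde\eta\big]dx\\&+\int_{s(t)}^{s_k}[aw_x\Phi_x+\varphi\Phi]\,dx+p\big(\Phi(s_k)-\Phi(s(t))\big)\\&+(p^n-p)\Phi(s_k)+(g^n-g)\Phi(0).\end{aligned}$$

Let $\|\hat\eta\|_{1,s_k}=1$. The four lines are bounded as follows.

- By (2.5) and (2.1), the first is at most $C\varepsilon(\|w_t\|_0+\|\varphi\|_0)$.
- By (2.1), the second is at most $C\|\hat W^k-w\|_{1,s_k}+C\varepsilon\|w\|_1$.
- Since $\max|w_x|\le C\|w\|_2$ and $\max|\Phi|\le C$, the third is at most $C\sqrt\Delta(\|w\|_2+\|\varphi\|_0+|p|)$.
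- The fourth is at most $C(|p^n-p|+|g^n-g|)$.

Also $|\mathcal R(t,\Phi)|\le C\varrho(t)$. By (3.5) and the Cauchy–Schwarz inequality in $t$, we obtain (3.1) with $(\tau\sum\lambda_k^2)^{1/2}$ bounded by the right side of (3.4).

*Step 4: conclusion.* By Lemma 3.1 and (3.5), the right side of (3.4) bounds

$$\Big(\sum_k\int_{I_k}\|\hat U^k-w\|_{1,s_k}^2\,dt\Big)^{1/2}.$$

For $s_k<x<s(t)$ we have

$$(u^\tau-w)(x)=(\hat U^k-w)(2s_k-x)+\big[w(2s_k-x)-w(x)\big].$$

The bracket has $W_2^1(s_k,s(t))$ norm at most $C\sqrt\Delta\|w\|_2$. This bounds $\|u^\tau-w\|_{W_2^{1,0}(\Omega)}$. The traces are bounded using $W_2^1\subset C$ and $|w(s_k,t)-w(s(t),t)|\le C\Delta\|w\|_2$. ∎

By Lemma 2.1(a), the term $\|\tilde U^0-\phi\|_{0,s_1}$ tends to zero uniformly in the control. It is at most $C\varepsilon$ when $\phi\in W_2^1(0,s_0)$.

**Corollary 3.3.** *Suppose that along a subsequence $\Delta\to0$, and $p^n\to p$, $g^n\to g$ in $L_2(0,T)$. Then $\mathcal E(U,u)\to0$, where $u$ solves (1.4).*

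*Proof.* Given $\kappa>0$, choose a smooth $\bar w$ with $\|\bar w-\bar u\|_{\mathcal W}\le\kappa$, and extend it smoothly in $\xi$. Then $w(x,t)=\bar w(x/s(t),t)$ belongs to $W_2^{2,1}(D)$.

The residual $\mathcal R$ is $s(t)$ times the left side of (2.4), evaluated at $\bar w$ with $\psi=\bar\Phi$. Therefore

$$\|\varrho\|_T+\|w(\cdot,0)-\phi\|_{0,s_0}+\|w-u\|_{W_2^{1,0}(\Omega)}+\|\mathcal B(w-u)\|_H\le C\kappa .$$

Proposition 3.2 gives $\limsup\mathcal E(U,u)\le C\kappa$, and $\kappa$ is arbitrary. ∎

### 3.2 Convergence and the Error Estimate

By Lemma 2.1, for $[v]_n\in V_R^n$ and $v\in V_{R+1}$,

$$\sqrt\Delta+\|p^n-p\|_T+\|g^n-g\|_T\le C\big(\sqrt\tau+d(\mathcal P_n[v]_n,v)\big). \tag{3.6}$$

**Proof of Theorem 1.1.** By (3.6) and Corollary 3.3, $d(\mathcal P_n[v]_n,v)\to0$ implies $\mathcal E(U,u(\cdot\,;v))\to0$. It then also implies $\mathcal I_n([v]_n)\to\mathcal J(v)$. With Lemma 2.1(b), this gives $\limsup\mathcal I_{n*}\le\mathcal J_*$.

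Now let $[v]_n$ be as in the theorem. Since $\mathcal P_n[v]_n\in V_{R+C\tau}$, every subsequence has a further subsequence converging weakly in $W_2^2\times W_2^1$ to some $v_*\in V_R$. By compact embedding it converges in $C^1\times C$. Along it the states converge, and

$$\mathcal J_*\le\mathcal J(v_*)=\lim\mathcal I_n([v]_n)=\lim\mathcal I_{n*}\le\mathcal J_* .$$

Thus $v_*\in V_*$. Since the subsequence was arbitrary, $\mathcal I_{n*}\to\mathcal J_*$. ∎

**Proof of Theorem 1.2.** Let $v\in V_{R+1}$ satisfy $d(\mathcal P_n[v]_n,v)\le C\sqrt\tau$. In Proposition 3.2 take for $w$ the extension of $u(\cdot\,;v)$ from Lemma 2.4. Then $\varrho=0$ and $w(\cdot,0)=\phi$ on $(0,s_0)$, so (3.6) gives

$$\mathcal E(U,u(\cdot\,;v))\le C\varepsilon .$$

The choice $v=\mathcal P_n[v]_n$ proves (1.7). By (1.6) and the triangle inequality in $H$,

$$\Big|\sqrt{\mathcal I_n([v]_n)+\omega_n^2}-\sqrt{\mathcal J(v)}\Big|\le C\varepsilon. \tag{3.7}$$

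Apply (3.7) to the pairs given by the two parts of Lemma 2.1(b), and take infima. This proves (1.8).

Finally, $\mathcal J$ is bounded on $V_{R+1}$ by Lemma 2.3. So (3.7) with $v=\mathcal P_n[v]_n$, together with (1.8), gives (1.9). ∎

### 3.3 Sharpness of the Rate

**Proof of Theorem 1.3.** Here $p=p^n=0$ for every control. By Lemma 2.4 and the embedding $W_2^{2,1}(D)\subset C(\overline D)$, we can choose $M$ so that $|u|<M$ for all $v\in V_R$ and all $f$ in the unit ball.

Write $\mathcal D_n(f)=\mathcal I_{n*}-\mathcal J_*$. This is continuous in $f$ by Lemmas 2.3 and 3.1. By Baire's theorem, it suffices to show that each closed set

$$\{f:\ |\mathcal D_n(f)|\le K\rho_n\varepsilon\ \text{ for all } n\ge n_0\}$$

has empty interior. Suppose that one of them contains a ball centred at $f_0$.

Choose $[v]_n\in V_R^n$ with $\mathcal I_n([v]_n;f_0)\le\mathcal I_{n*}(f_0)+\tau$. Pass to a subsequence along which $\mathcal P_n[v]_n\to v_*=(s_*,g_*)$ as in Theorem 1.1, and either always $h>\sqrt\tau$ or always $h\le\sqrt\tau$. Let $u_*$ be the state for $v_*$ and $f_0$. Both components of $\mathcal Bu_*-\mathbf z$ are negative.

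For $0<\kappa<\frac12$ put $\alpha_n=\sqrt\kappa\max(h,\sqrt\tau)$. We shall construct sources $f_n=\partial_xF_n$, with $F_n(0,t)=0$ and $\|f_n\|_{L_2(D)}\le C$, that have the following two properties. The constants $C$ do not depend on $\kappa$.

(i) Uniformly in $(s,g)\in V_R$,

$$\|F_n\|_{L_2(D)}+\|F_n(s(\cdot),\cdot)\|_T\le\alpha_n(C\sqrt\kappa+o(1)).$$

(ii) Let $Y_n$ solve (1.5) on the grid of $[v]_n$, with source $f_n$ and zero initial and boundary data. Then $\alpha_n^{-1}\mathcal B_nY_n\to\mathcal By$ in $H$. Here $y$ is a function on the domain of $v_*$ that does not depend on $\kappa$, and

$$\Gamma:=(\mathcal Bu_*-\mathbf z,\mathcal By)_H\ne0 .$$

Assume these for the moment. Take $f=f_0-\beta\,(\operatorname{sign}\Gamma)f_n$, with a fixed $\beta>0$ small enough that $f$ stays in the ball. By linearity of the state and (ii),

$$\mathcal I_{n*}(f)\le\mathcal I_n([v]_n;f)\le\mathcal I_{n*}(f_0)+\tau-2\beta\alpha_n(|\Gamma|+o(1)).$$

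By (i) and (2.3),

$$\mathcal J_*(f)\ge\mathcal J_*(f_0)-\beta\alpha_n(C\sqrt\kappa+o(1)).$$

Fix $\kappa$ so that $C\sqrt\kappa<|\Gamma|$. Since $\tau=o(\alpha_n)$, we obtain

$$\mathcal D_n(f_0)-\mathcal D_n(f)\ge\beta\alpha_n(|\Gamma|+o(1)).$$

The left side is at most $2K\rho_n\varepsilon=o(\alpha_n)$, a contradiction.

It remains to construct $F_n$. Let $\Lambda(\xi)=\max(1-|\xi|,0)$.

*Case $h>\sqrt\tau$.* Choose a smooth function $X$ on $[0,l]$ that vanishes for $x\ge\delta/2$, with $X(0)=1$, $X'(0)=0$ and $\int_0^lX=0$. Put

$$y=tX(x),\qquad Q=tX'(x)-\int_0^xX .$$

Then $Q$ vanishes at $x=0$ and for $x\ge\delta/2$. The function $y$ solves (1.1) with source $Q_x$ and zero initial and Neumann data. Moreover,

$$\Gamma=\beta_0\int_0^Tt\,(u_*(0,t)-M)\,dt<0 .$$

Define

$$F_n(x,t)=\alpha_nQ(x,t)\sum_{i=0}^m\Lambda\Big(\frac{x-x_i}{\kappa h_0}\Big).$$

Then $\|f_n\|_{L_2(D)}^2\le C\alpha_n^2/(\kappa h_0^2)\le C$. Also $\|F_n\|_{L_2(D)}\le C\alpha_n\sqrt\kappa$, and $F_n=0$ on every admissible boundary. This proves (i).

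The source enters (1.5) only through its cell integrals, and $F_n=\alpha_nQ$ at every node. Hence $Y_n/\alpha_n$ is exactly the discrete solution with source $Q_x$. Corollary 3.3 gives (ii).

*Case $h\le\sqrt\tau$.* Since $R<s_0\sqrt T$, the function $s_*$ is not constant. So there are an interval $\Sigma\subset(0,T)$ and $c_0>0$ with $|s_*'|\ge3c_0$ on $\Sigma$. Define

$$F_n(x,t)=\alpha_n\mathbf 1_\Sigma(t)\,\Lambda\Big(\frac{x-s_k}{\kappa\tau}\Big),\qquad t\in I_k .$$

Then $\|f_n\|_{L_2(D)}^2\le2T$ and $\|F_n\|_{L_2(D)}\le C\alpha_n\sqrt\tau$.

To prove (i), let $s$ be any admissible boundary and put

$$\mathcal T=\bigcup_k\{t\in\Sigma\cap I_k:\ |s(t)-s_k|<\kappa\tau\}.$$

It is enough to show that $|\mathcal T|\le C\kappa+o(1)$, uniformly in $s$. The derivatives $s'$ are uniformly Hölder continuous. So $\Sigma$ can be divided into finitely many intervals, independent of $s$ and $n$, on each of which $s'$ oscillates by at most $c_0$. On each such interval one of two things happens.

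- We have $|s'|\ge c_0$ throughout. Then the part of $\mathcal T$ in this interval meets each $I_k$ in measure at most $2\kappa\tau/c_0$, so it has measure at most $C\kappa$.
- We have $|s'|\le2c_0$ throughout. Then $|(s-s_*)'|\ge c_0$. On $\mathcal T$ we have $|s-s_*|\le\tau+\max_k\sup_{I_k}|s_*-s_k|=o(1)$. So this part of $\mathcal T$ has measure $o(1)$.

This proves (i).

For (ii), observe that for $t\in I_k$,

$$\frac1{\alpha_n}\int_0^{s_k}f_n\tilde\eta\,dx=\frac{\mathbf 1_\Sigma(t)}{\kappa\tau}\int_{s_k-\kappa\tau}^{s_k}\tilde\eta\,dx=\mathbf 1_\Sigma(t)\,\hat\eta(s_k)+O\big(\sqrt\varepsilon\,\|\hat\eta_x\|_{0,s_k}\big).$$

By Lemma 3.1, the traces of $Y_n/\alpha_n$ differ by $o(1)$ from those of the discrete solution with $p^n=\mathbf 1_\Sigma$ and zero source, initial value and $g^n$. By Corollary 3.3 they converge to $\mathcal By$, where $y$ solves (1.4) with $s=s_*$, $p=\mathbf 1_\Sigma$ and $f=\phi=g=0$.

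Testing (2.4) with $\max(\bar y,0)$ and using Gronwall's lemma shows that $y\le0$. If $y(s_*(t),t)$ vanished almost everywhere, testing with $\bar y$ would give $y=0$. That is impossible, since $p\ne0$. Hence $\Gamma>0$. ∎

### 3.4 Arbitrarily Slow Convergence

**Proof of Theorem 1.4.** Take $\delta=s_0=l=1$, $T=8$, $R=3$ and $\beta_0=\beta_1=1$. Let $b=c=f=\gamma=0$ and $\chi=1$. For a measurable function $a=a(x)$ with $1\le a\le2$, put

$$\phi(x)=\int_0^x\frac{d\xi}{a(\xi)},\qquad \nu=0,\qquad \mu=\phi(1).$$

The control $s=g=1$ lies in $V_{\sqrt8}$ and has the state $u=\phi$. Thus (1.3) holds and $\mathcal J_*=\omega_n=0$.

The grid is uniform, with step $h=1/m$. Let $a_i$ be the cell averages of $a$, and put

$$P_i=\sum_{j<i}\frac h{a_j},\qquad \Theta_m=\phi(1)-P_m .$$

By Jensen's inequality, each cell makes a nonnegative contribution to $\Theta_m$. Hence $0\le\phi(x_i)-P_i\le\Theta_m$. We claim that

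$$\mathcal I_{n*}\ge\Theta_m^2. \tag{3.8}$$

Fix a discrete control and write $\mathcal I$ for its cost. Put $e^k=U^k-P$ and $S_i^k=h\sum_{i<j<m}e_j^k$. We have $p^n=-1$ and $B_k(P,\eta)=\eta_m-\eta_0$. Taking test functions with $\eta_0=0$ in (1.5) and summing by parts gives

$$S_i^k-S_i^{k-1}=-\tau a_i\,\frac{e_{i+1}^k-e_i^k}h,\qquad 0\le i<m. \tag{3.9}$$

Let $|S|^2=\sum_{i<m}hS_i^2/a_i$. Multiply (3.9) by $2hS_i^k/a_i$ and sum over $i$. Since

$$\sum_{i<m}S_i^k(e_{i+1}^k-e_i^k)=h\sum_{0<j<m}e_j^k(e_j^k-e_0^k)\ge-\tfrac14(e_0^k)^2,$$

we get $|S^k|^2\le|S^{k-1}|^2+\frac\tau2(e_0^k)^2$. Now $|S^0|\le\Theta_m$ and $e_0^k=U_0^k$. Hence $|S^n|\le\Theta_m+\sqrt{\mathcal I}$.

Using (3.9) again,

$$\tau\sum_k(e_m^k-e_0^k)=\sum_{i<m}\frac h{a_i}(S_i^0-S_i^n)\le2\Theta_m+\sqrt{\mathcal I}.$$

Since $e_m^k=U_m^k-\mu+\Theta_m$, the left side is at least $T\Theta_m-\sqrt{2T\mathcal I}=8\Theta_m-4\sqrt{\mathcal I}$. Thus $5\sqrt{\mathcal I}\ge6\Theta_m$, which proves (3.8).

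Choose $n_1<n_2<\cdots$ with $m(n_j)\ge2^{j+2}$ and $\rho_{n_j}\le(2^{-j}/24)^2$. On $(2^{-j},2^{1-j})$, let $a=1$ where the fractional part of $m(n_j)x$ is less than $\frac12$, and let $a=2$ elsewhere.

For $n=n_j$, each cell contained in this interval contributes $\frac34h-\frac23h=h/12$ to $\Theta_m$. These cells cover at least half of the interval. Therefore $\Theta_{m(n_j)}\ge2^{-j}/24$, and (3.8) gives $\mathcal I_{n_j*}\ge\rho_{n_j}$. ∎
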